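\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Height}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\bQ}{\mathbb{Q}}
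\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Compatible ideals and trace ideals beyond $F$-purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an $F$-finite $\bQ$-Gorenstein ring of prime characteristic. We prove that every uniformly compatible ideal of height at least three is the trace ideal of a finite ring map. If $R$ is normal and $F$-pure in codimension two, no restriction on the height is needed. Polstra and Schwede reached this conclusion for $R$ local and $F$-pure. We also determine all trace ideals of finite maps from a quasi-Gorenstein ring, and for $F$-pure rings we weaken the $\bQ$-Gorenstein hypothesis to finite generation of the anticanonical algebra. Examples in every characteristic show that the first statement fails in height two, and that it fails for rings which are not $\bQ$-Gorenstein.
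\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ of an $F$-finite ring $R$ of characteristic $p>0$ is \emph{uniformly compatible} if
\[
\varphi(F^e_*I)\subseteq I\qquad\text{for all $e$ and all }\varphi\in\Hom_R(F^e_*R,R).
\]
These ideals descend from the compatibly split subvarieties of Mehta and Ramanathan \cite{MR}, and in an $F$-pure ring they are the counterparts of log canonical centers \cite{Sch}. Finite ring maps $R\to S$ are a basic source of them: the \emph{trace ideal}
\[
\tau_{S/R}=\{\phi(1)\mid \phi\in\Hom_R(S,R)\}
\]
is always uniformly compatible, see for instance \cite{DT,PS}. Let us call an ideal \emph{realizable} if it has this form. The test ideal of a normal $\bQ$-Gorenstein domain is realizable \cite{Smi,BST}, and this remains true if the anticanonical algebra is only finitely generated \cite{CEMS}. For the other compatible ideals, the known result is the following.

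\begin{theorem}[Polstra--Schwede {\cite[Main Theorem]{PS}}]\label{thm.PS}
In an $F$-finite, $F$-pure, $\bQ$-Gorenstein local ring, every uniformly compatible ideal is realizable.
\end{theorem}

Their proof depends on $F$-purity throughout. Compatible ideals are then radical and finite in number, so one can bound $\tau_{S/R}$ from below by keeping $R\to S$ \'etale at finitely many primes. In general, compatible ideals have embedded components and move in continuous families. Polstra and Schwede asked whether the finitely many Frobenius \emph{fixed} ideals of a quasi-Gorenstein local ring are still realizable \cite[Question 2]{PS}. We treat all compatible ideals, fixed or not, and find that in a normal $\bQ$-Gorenstein ring $F$-purity is needed only in codimension two. None of our rings is assumed to be local.

\begin{MainTheorem}[Corollary \ref{cor.QGor}, Theorems \ref{thm.canonical} and \ref{thm.anticanonical}]
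Let $R$ be a Noetherian $F$-finite ring of prime characteristic $p>0$ and let $I\subseteq R$ be an ideal.
\begin{enumerate}[\rm(A)]
\item Suppose that $R$ is $\bQ$-Gorenstein, and either that $\Height I\ge3$ or that $R$ is normal and $F$-pure in codimension two. Then $I$ is realizable if and only if it is uniformly compatible.
\item Suppose that $R$ is quasi-Gorenstein. Then $I$ is realizable if and only if it is uniformly compatible, every $R$-linear map $I\to R$ has image in $I$, and $I_P\subseteq R_P$ is realizable for every prime $P$ of height two.
\item Suppose that $R$ is $F$-pure, G1 and S2, and that its local rings have finitely generated anticanonical algebras. Then $I$ is realizable if and only if it is uniformly compatible.
\end{enumerate}
If $I=\tau_{S/R}$ contains a nonzerodivisor, then $R\to S$ is an extension.
\end{MainTheorem}

The last sentence holds because the kernel of $R\to S$ annihilates $\tau_{S/R}$. The height two condition in (B) amounts to an explicit finite system of linear congruences at each of finitely many primes (Proposition \ref{prop.two} and Remark \ref{rem.effective}). The condition preceding it is the familiar characterization of trace ideals of modules, cf.\ \cite{Lin}. For one-dimensional Gorenstein rings, see also \cite{Vel}. For ideals of height at least two, (B) extends to $\bQ$-Gorenstein rings whose index in codimension two is prime to $p$ (Theorem \ref{thm.QGor}).

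Section \ref{sec.examples} shows that these hypotheses are needed. In every characteristic there is a non-realizable uniformly compatible ideal in a normal hypersurface of dimension two, and another, of height three, in a normal threefold with an isolated singularity. The restriction on the index in Theorem \ref{thm.QGor} cannot be dropped either.

As in \cite{PS}, we kill local cohomology classes by the Equational Lemma of Hochster and Huneke \cite{HH}, in the \v{C}ech form due to Huneke and Lyubeznik \cite{HL}. The new point is a lower bound for the trace ideal of the resulting algebra, obtained by writing down linear functionals on it. The underlying principle is that an identity $g_1(z_1)+\dots+g_d(z_d)=0$ on the hyperplane $z_1+\dots+z_d=0$ forces the $g_i$ to be additive up to constants when $d\ge3$, but not when $d=2$. A similar change in dimension three appears in Roberts' computation with a forcing algebra in characteristic zero \cite{Rob}. Part (C) is deduced from Theorem \ref{thm.PS}, following the strategy of \cite{CEMS} of passing to the $\Proj$ of the anticanonical algebra.

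\section{Background}

All rings are commutative, Noetherian and $F$-finite of characteristic $p$, and $q$ stands for $p^e$. Such rings are excellent, have finite dimension, and admit dualizing complexes \cite{Kun,Gab}. In an $F$-pure ring, a uniformly compatible ideal is radical and its minimal primes are uniformly compatible \cite{Sch}. We write $\ev$ for evaluation at $1$.

\begin{definition}
For a finite ring map $T\to S$ and a $T$-module $G$, let $\tau_{S/T}(G)$ be the image of $\ev:\Hom_T(S,G)\to G$. A submodule of $G$ of this form is called \emph{realizable}.
\end{definition}

This submodule commutes with localization and contains the image of every $T$-linear map $S\to G$. We use two consequences of adjunction freely. First, if $G$ is a module over a $T$-algebra $T'$, then $\tau_{S\otimes T'/T'}(G)=\tau_{S/T}(G)$. Second, for finite maps $T\to T'\to S$,
\begin{equation}\label{eq.tower}
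\tau_{S/T}(G)=\ev\big(\tau_{S/T'}(\Hom_T(T',G))\big).
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem.necessary}
Let $M=\tau_{S/T}(G)$. Every $T$-linear $\kappa:F^e_*G\to G$ sends $F^e_*M$ into $M$, and every $T$-linear $h:M\to G$ has image in $M$.
\end{lemma}
\begin{proof}
Given $\phi:S\to G$, evaluate the $T$-linear maps $s\mapsto\kappa(F^e_*\phi(s^q))$ and $h\circ\phi$ at $1$.
\end{proof}

Our induction passes through rings which are not $\bQ$-Gorenstein, so we work with submodules of a canonical module.

\begin{setting}\label{set}
Let $T$ be an S2 ring with a canonical module $\Omega$, meaning a finite module which localizes to a canonical module at every prime. Put $G^\vee=\Hom_T(G,\Omega)$. A finite module $G$ is \emph{S2} if $\operatorname{depth}G_P\ge\min(2,\Height P)$ for all $P$ in its support. An \emph{S2 algebra} is a finite $T$-algebra which is S2 as a $T$-module. For a submodule $M\subseteq\Omega$ put
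\[
\cC(M)=\sum_{\kappa\in\Hom_T(F_*\Omega,\Omega)}\kappa(F_*M).
\]
We call $M$ a \emph{Cartier submodule} if $\cC(M)\subseteq M$. This is a local property.
\end{setting}

We need the following standard facts about finite $T$-modules $G$; see \cite{Aoy} and \cite[\S1]{Har}. Note that $T$ is universally catenary and locally equidimensional.
\begin{enumerate}[(D1)]
\item $G^\vee$ is S2, $\Omega^\vee=T$, and $G\to G^{\vee\vee}$ is bijective exactly when $G$ is S2. If $G$ is torsion-free, this map is injective, and it is bijective at primes of height at most one.
\item If $(T,\fm)$ is local of dimension $d$, then $H^d_\fm(\Omega)$ is the injective hull of $T/\fm$, and the natural pairing $G^\vee\times H^d_\fm(G)\to H^d_\fm(\Omega)$ identifies $H^d_\fm(G)$ with the Matlis dual of $G^\vee$.
\item If $T$ is local, then $(F_*T)^\vee\cong F_*\Omega$. Hence there is a $\kappa:F_*\Omega\to\Omega$ such that every map $F_*G\to\Omega$ equals $\kappa\circ F_*h$ for some $h\in G^\vee$.
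\item An S2 algebra $S$ is an S2 ring with canonical module $S^\vee$, and its primes contract to primes of the same height.
\end{enumerate}
For any finite $T$-algebra $S$, the ring $S^{\vee\vee}=\End_S(S^\vee)$ is commutative, since it is torsion-free and agrees with $S$ at the minimal primes of $T$. It has the same dual as $S$. Thus \emph{every realizable submodule of $\Omega$ is realized by an S2 algebra}.

Suppose now that $T$ is semilocal with all maximal ideals of height $d$; we say that $T$ is \emph{semilocal of pure dimension $d$}. Write $H^d$ for local cohomology with support in the Jacobson radical. For $u\in\Omega$ and $\eta\in H^d(T)$ we have a product $u\eta\in H^d(\Omega)$ and a Frobenius image $\eta^q\in H^d(T)$. \v{C}ech representatives show that for $\kappa:F^e_*\Omega\to\Omega$,
\begin{equation}\label{eq.projection}
H^d(\kappa)\big(F^e_*(u\eta^q)\big)=\kappa(F^e_*u)\,\eta .
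\end{equation}

\begin{lemma}\label{lem.duality}
In Setting \ref{set}, let $T$ be semilocal of pure dimension $d$.
\begin{enumerate}[\rm(1)]
\item For a finite $T$-algebra $S$, a class $\eta\in H^d(T)$ maps to zero in $H^d(S)$ if and only if $\tau_{S/T}(\Omega)\,\eta=0$.
\item Let $M\subseteq\Omega$ be a Cartier submodule of finite colength. Then $N=\{\eta\in H^d(T)\mid M\eta=0\}$ has finite length and is Frobenius stable, and $M=\{u\in\Omega\mid uN=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A map $\phi\in S^\vee$ sends the image of $\eta$ to $\phi(1)\eta$, so (1) follows from (D2). In (2), $N$ is the Matlis dual of $\Omega/M$, which gives everything except stability. If $\eta\in N$ and $u\in M$, then $F_*(u\eta^p)$ pairs to zero with $(F_*\Omega)^\vee$ by \eqref{eq.projection}. Hence $u\eta^p=0$ by (D2).
\end{proof}

Our conventions on divisorial modules are those of \cite{PS}. An S2 ring is \emph{quasi-Gorenstein} if it is its own canonical module. If $R$ is G1 (Gorenstein in codimension one) and S2, we view a canonical module $\omega$ as a fractional ideal, with reflexive powers $\omega^{(i)}$ for $i\in\bZ$. The \emph{anticanonical algebra} is $\bigoplus_{i\ge0}\omega^{(-i)}$. The ring is \emph{$\bQ$-Gorenstein} if $\omega^{(n)}$ is invertible for some $n>0$, and the least such $n$ is its \emph{index}. If $R$ is local, G1 and S2, extend the map $\kappa$ of (D3) to the total ring of fractions. Then
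\begin{equation}\label{eq.maps}
F^e_*\omega^{(1-q)}\cong\Hom_R(F^e_*R,R),\qquad F^e_*s\longmapsto\big(F^e_*r\mapsto\kappa^e(F^e_*(sr))\big).
\end{equation}

\section{Proof of Main Theorem}

\subsection{Submodules of finite colength}

In Setting \ref{set}, let $T$ be semilocal of pure dimension $d\ge2$, and let $M$ and $N$ be as in Lemma \ref{lem.duality}(2). Choose a system of parameters $x_1,\dots,x_d$ consisting of nonzerodivisors. Put $x=x_1\cdots x_d$ and $y_i=x/x_i$, so that $H^d(G)=G_x/\sum_iG_{y_i}$ when $x$ is a nonzerodivisor on $G$.

Let $\alpha=(\alpha_1,\dots,\alpha_n)\in T_x^n$ represent generators of $N$. For a vector $z$, let $z^{[p]}$ be the vector of $p$th powers of its entries. Since $N$ is Frobenius stable, there is an $n\times n$ matrix $A$ over $T$ such that the additive map $\wp(z)=z^{[p]}-Az$ satisfies
\[
\wp(\alpha)=\gamma_1+\dots+\gamma_d\qquad\text{with }\gamma_i\in T_{y_i}^n.
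\]
Take vectors of variables $Z_i=(Z_{i1},\dots,Z_{in})$ for $1\le i<d$, and set
\[
\Lambda=T_x[Z_1,\dots,Z_{d-1}]/\big(\wp(Z_i)-\gamma_i\big)_{i<d},\qquad Z_d=\alpha-Z_1-\dots-Z_{d-1}.
\]
By additivity, $\wp(Z_d)=\gamma_d$ in $\Lambda^n$. Let $E=\{0,\dots,p-1\}^n$, and write $|\nu|$ for the sum of the entries of $\nu\in E$. The relations have leading terms $Z_{ij}^p$, so $\Lambda$ is free over $T_x$ on the monomials $Z_1^{\nu_1}\cdots Z_{d-1}^{\nu_{d-1}}$ with $\nu_i\in E$.

\begin{lemma}\label{lem.equational}
Suppose that for each $u\in M$ there is a $T_x$-linear map $\lambda:\Lambda\to\Omega_x$ such that
\begin{equation}\label{eq.moments}
\lambda(1)=u\qquad\text{and}\qquad\lambda(Z_i^\nu)\in\Omega_{y_i}\quad\text{for all }1\le i\le d,\ \nu\in E.
\end{equation}
Then $M$ is realizable.
\end{lemma}
\begin{proof}
Fix such a map for each member of a finite generating set of $M$. For $m\gg0$, let $S\subseteq\Lambda$ be the $T$-algebra generated by the entries of $t_i=y_i^mZ_i$ for $1\le i\le d$. The equations
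\[
t_i^{[p]}=y_i^{m(p-1)}At_i+y_i^{mp}\gamma_i
\]
have coefficients in $T$. Hence $S$ is spanned over $T$ by the monomials $t_1^{\nu_1}\cdots t_d^{\nu_d}$ with $\nu_i\in E$. Since $\alpha=\sum_it_i/y_i^m$, the module $N$ maps to zero in $H^d(S)$. Lemma \ref{lem.duality} gives $\tau_{S/T}(\Omega)\subseteq M$.

For the reverse inclusion, we show that each chosen $\lambda$ sends $S$ into $\Omega$ when $m\gg0$. We have
\[
\lambda(t_1^{\nu_1}\cdots t_d^{\nu_d})=\Big(\prod_iy_i^{m|\nu_i|}\Big)\,\lambda(Z_1^{\nu_1}\cdots Z_d^{\nu_d}),
\]
and the last factor does not depend on $m$. If all $\nu_i$ vanish, the value is $u$. If exactly one $\nu_i$ is nonzero, the value lies in $\Omega$ for $m\gg0$ by \eqref{eq.moments}. If at least two are nonzero, the product in parentheses is divisible by $x^m$, and again the value lies in $\Omega$ for $m\gg0$. There are finitely many monomials, so one $m$ works for all.
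\end{proof}

\begin{proposition}\label{prop.three}
In Setting \ref{set}, if $T$ is semilocal of pure dimension $d\ge3$, then every Cartier submodule $M\subseteq\Omega$ of finite colength is realizable.
\end{proposition}
\begin{proof}
Let $u\in M$. Since $uN=0$, we can write $\alpha_ju=\sum_{i=1}^du_{ij}$ with $u_{ij}\in\Omega_{y_i}$. For each $\nu\in E$ with $|\nu|\ge2$, choose nonzero $\nu',\nu''\in E$ with $\nu=\nu'+\nu''$, and put $b_\nu=Z_1^{\nu'}Z_2^{\nu''}$. Because $d\ge3$, the $b_\nu$ are distinct members of our basis of $\Lambda$, and none of them has the form $Z_i^\mu$ with $i<d$.

Define $\lambda(1)=u$ and $\lambda(Z_{ij})=u_{ij}$ for $i<d$. Let $\lambda$ vanish on all other basis elements except the $b_\nu$. Whatever values we give to $\lambda(b_\nu)$, condition \eqref{eq.moments} holds for $i<d$, and $\lambda(Z_{dj})=u_{dj}\in\Omega_{y_d}$.

Now let $|\nu|\ge2$ and expand $Z_d^\nu=(\alpha-Z_1-\dots-Z_{d-1})^\nu$. All exponents stay below $p$, so this is already the expansion in our basis. The coefficient of $b_\nu$ is $\pm\prod_j\binom{\nu_j}{\nu'_j}$, which is nonzero in $\bF_p$. Any other $b_\mu$ that occurs has $|\mu|<|\nu|$. By induction on $|\nu|$, we can therefore choose $\lambda(b_\nu)\in\Omega_x$ so that $\lambda(Z_d^\nu)=0$. Lemma \ref{lem.equational} now applies.
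\end{proof}

When $d=2$ there are no mixed monomials to adjust, and \eqref{eq.moments} becomes a necessary condition.

\begin{proposition}\label{prop.two}
In Setting \ref{set}, let $T$ be semilocal of pure dimension two and let $M\subseteq\Omega$ be a Cartier submodule of finite colength. Choose parameters with $(x_1,x_2)\Omega\subseteq M$, and let $f=(f_1,\dots,f_n)$ generate $((x_1,x_2)\Omega:_TM)$ modulo $(x_1,x_2)$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $M$ is realizable.
\item $M_P$ is realizable for every maximal ideal $P$.
\item For each $u\in M$ there is a $T$-linear map $\ell:T[Y_1,\dots,Y_n]\to\Omega$ with $\ell(1)=u$ and
\[
\ell\big((f-x_1Y)^\nu\big)\in x_2^{|\nu|}\Omega\qquad\text{for all }\nu\in\{0,\dots,p-1\}^n.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Here $T$ and $\Omega$ are Cohen--Macaulay and $(x_1,x_2)N=0$. Hence we may take $\alpha=f/x_1x_2$.

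Clearly (1) implies (2). Condition (3) is a finite linear system in the unknowns $\ell(Y^\nu)$, $\nu\in E$. The elements $u$ for which it is solvable form a submodule whose formation commutes with localization. To deduce (3) from (2), we may thus assume that $M=\tau_{S/T}(\Omega)$ for an S2 algebra $S$. By Lemma \ref{lem.duality}, $N$ maps to zero in $H^2(S)$. As $S$ is Cohen--Macaulay, $f=x_1a+x_2b$ with $a,b\in S^n$. If $u=\phi(1)$ with $\phi\in S^\vee$, take $\ell(g)=\phi(g(a))$.

Assume (3), and define $\lambda(Z_1^\nu)=x_2^{-|\nu|}\ell(Y^\nu)\in\Omega_{x_2}$ for $\nu\in E$. Then $\lambda(Z_2^\nu)=(x_1x_2)^{-|\nu|}\ell((f-x_1Y)^\nu)\in\Omega_{x_1}$. Lemma \ref{lem.equational} gives (1).
\end{proof}

\subsection{Arbitrary submodules of a canonical module}

We next remove the support of $\Omega/M$ one codimension at a time. For a finite $T$-algebra $S$, put $M_S=\Hom_T(S,M)\subseteq S^\vee$. We call $S$ \emph{admissible} for $M$ if it is an S2 algebra and $\ev:M_S\to M$ is surjective.

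\begin{lemma}\label{lem.replace}
In Setting \ref{set}, let $M$ be a Cartier submodule and let $S$ be admissible for $M$. Then $M_S$ is a Cartier submodule of the canonical module $S^\vee$ of $S$. If $M_S$ is realizable over $S$, then $M$ is realizable over $T$.
\end{lemma}
\begin{proof}
The second assertion follows from \eqref{eq.tower}. For the first, we may assume that $T$ is local. Let $\kappa':F_*S^\vee\to S^\vee$ be $S$-linear. By (D3) and the equality $S^{\vee\vee}=S$, there is an $s_0\in S$ with $\kappa'(F_*\phi)(1)=\kappa(F_*\phi(s_0))$ for all $\phi\in S^\vee$. By $S$-linearity, $\kappa'(F_*\phi)(s)=\kappa(F_*\phi(s^ps_0))$. This lies in $M$ whenever $\phi\in M_S$.
\end{proof}

\begin{lemma}\label{lem.spread}
In Setting \ref{set}, suppose that $M\subseteq\Omega$ is an equality at all primes of height at most one. Let $W\subseteq T$ be a multiplicative set of nonzerodivisors such that $M_W$ is realizable over $T_W$. Then there is an algebra $S$, admissible for $M$, with $\tau_{S/T}(\Omega)_W=M_W$.
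\end{lemma}
\begin{proof}
Let $B$ be an S2 algebra over $T_W$ realizing $M_W$. At a prime $P$ of $T_W$ of height $h\le1$, the map $H^h(T_P)\to H^h(B_P)$ is injective by (D2). The case $h=0$ shows that $T_W\subseteq B$. The case $h=1$ shows that $Q=B/T_W$ has no associated prime of height one. It has none of greater height, because $T_W$ is S2 and $B$ is torsion-free. So $Q$ is torsion-free. In what follows, double duals of torsion-free modules are taken inside their tensor products with the total ring of fractions of $T$.

Choose a finite $T$-submodule $G\subseteq B$ with $G_W=B$, and let $Q_0$ be its image in $Q$. Replacing $Q_0$ by $Q_0^{\vee\vee}\cap Q$ does not change its double dual. After enlarging $G$, we may therefore assume that $Q_0=Q_0^{\vee\vee}\cap Q$.

Choose $T_W$-linear maps $\phi_1,\dots,\phi_r:B\to M_W$ whose values at $1$ lie in $M$ and generate it. Then choose $c\in W$ with
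\[
c\,G\cdot G\subseteq G,\qquad c\,(G\cap T_W)\subseteq T,\qquad c\,\phi_i(G)\subseteq M\ \text{ for all }i.
\]
Then $S=T+cG$ is a finite $T$-algebra with $S_W=B$, $S\cap T_W=T$ and $\phi_i(S)\subseteq M$.

It remains to check that $S$ is S2. Let $s\in S^{\vee\vee}$. Then $s\in B$, since $B$ is S2, and the image of $s$ in $Q$ lies in $cQ_0^{\vee\vee}\cap Q=cQ_0$. Subtracting an element of $cG$, we may assume that $s\in T_W$. At each prime $P$ of $T$ of height at most one, $s$ then belongs to $(S\cap T_W)_P=T_P$. Hence $s\in T$.
\end{proof}

Taking $T=\Omega=R$ in the next theorem, and using Lemma \ref{lem.necessary}, gives part (B) of the Main Theorem.

\begin{theorem}\label{thm.canonical}
In Setting \ref{set}, a submodule $M\subseteq\Omega$ is realizable if and only if
\begin{enumerate}[\rm(a)]
\item $M$ is a Cartier submodule,
\item every $T$-linear map $M\to\Omega$ has image in $M$, and
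\item $M_P$ is realizable for every prime $P$ of height two.
\end{enumerate}
Condition {\rm(b)} is automatic if $\Omega/M$ is supported in codimension at least two.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{lem.necessary} and localization. In the situation of the last sentence, $M^\vee=\Omega^\vee=T$, which gives (b). Now assume (a), (b) and (c).

\emph{Step 1: we may assume that $\Omega/M$ is supported in codimension at least two.} By (b), the ring $S=\End_T(M)$ equals $M^\vee$, so it is an S2 module. At a minimal prime $P$, the module $\Omega_P$ is injective, and so $T_P\to S_P$ is surjective. Since $S$ and $S^\vee$ are torsion-free, it follows that $S$ is commutative and that $\ev:S^\vee\to\Omega$ is injective.

The biduality map $M\to M^{\vee\vee}=S^\vee$ lands in $M_S$, and its composite with $\ev$ is the inclusion of $M$ in $\Omega$. Thus $S$ is admissible, and $\ev$ gives identifications $M_S=M\subseteq S^\vee\subseteq\Omega$. By (D1), $S^\vee/M_S$ is supported in codimension at least two.

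If a finite $T_P$-algebra $B$ realizes $M_P$ in $\Omega_P$, then all maps $B\to\Omega_P$ land in $S^\vee_P$. So $B\otimes_TS$ realizes $M_P$ in $S^\vee_P$, and (c) holds for $M_S$. By Lemma \ref{lem.replace}, we may replace $(T,\Omega,M)$ by $(S,S^\vee,M_S)$.

\emph{Step 2: raising the codimension.} If $M=\Omega$ we are done. Otherwise, let $d\ge2$ be the least height of a prime in the support of $\Omega/M$, and let $P_1,\dots,P_r$ be the primes of that height in the support. Let $W$ be the set of nonzerodivisors outside $\bigcup_iP_i$. Then $T_W$ is the product of a semilocal ring of pure dimension $d$ and a (possibly zero) Artinian ring, over which $M$ and $\Omega$ agree. So $M_W$ is realizable: use Proposition \ref{prop.three} if $d\ge3$, and use (c) and Proposition \ref{prop.two} if $d=2$.

Let $S$ be given by Lemma \ref{lem.spread}. Since $S^\vee/M_S$ embeds in $\Hom_T(S,\Omega/M)$, its support over $T$ is contained in that of $\Omega/M$. It vanishes at each $P_i$, because every map $S_W\to\Omega_W$ lands in $M_W$. Thus $S^\vee/M_S$ is supported in codimension at least $d+1\ge3$, and (c) holds trivially for $M_S$. By Lemma \ref{lem.replace} we may again pass to $(S,S^\vee,M_S)$. As $\dim S\le\dim T<\infty$, we reach $M=\Omega$ after finitely many repetitions.
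\end{proof}

\begin{remark}\label{rem.effective}
Assume (a) and (b). Step 1 shows that $M_P$ is realizable in $\Omega_P$ if and only if it is realizable in $M_P^{\vee\vee}$ over the semilocal ring $\End(M_P)$. So (c) concerns only the finitely many height two primes in the support of $M^{\vee\vee}/M$, and Proposition \ref{prop.two} decides it at each of them.
\end{remark}

\subsection{$\bQ$-Gorenstein rings}

For a ring which is not local, we use the following substitute for the canonical cover.

\begin{lemma}\label{lem.cover}
A $\bQ$-Gorenstein ring $R$ has an S2 algebra $T$ such that $R\to T$ splits and $\Hom_R(T,R)$ is a canonical module of $T$.
\end{lemma}
\begin{proof}
Let $s_1,\dots,s_r$ generate the invertible module $\omega^{(n)}$. Consider the graded ring
\[
B=\Big(\bigoplus_{i\in\bZ}\omega^{(i)}\Big)[v_1,\dots,v_r]\big/(v_j^n-s_j)_j,
\]
where $\omega^{(i)}$ has degree $i$ and each $v_j$ has degree one. We have $B_i=\bigoplus_a\omega^{(i-|a|)}v^a$, with $a$ running over $\{0,\dots,n-1\}^r$. So $T=B_0$ is an S2 algebra having $R$ as a summand. The map $T\otimes_R\omega\to B_1$ is bijective in codimension at most one, whence
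\[
\Hom_R(T,R)=\Hom_R(T\otimes_R\omega,\omega)=\Hom_R(B_1,\omega).
\]
Locally on $\Spec R$, some $s_j$ generates $\omega^{(n)}$. There $v_j$ is a unit and $B_1\cong T$ as $T$-modules. Now apply (D4).
\end{proof}

\begin{theorem}\label{thm.QGor}
Let $R$ be $\bQ$-Gorenstein and let $I$ be a uniformly compatible ideal of height at least two. Suppose that for every height two prime $P\supseteq I$, the ideal $I_P$ is realizable and the index of $R_P$ is prime to $p$. Then $I$ is realizable.
\end{theorem}
\begin{proof}
Take $T$ from Lemma \ref{lem.cover} and put $\Omega=\Hom_R(T,R)$, so that $\ev:\Omega\to R$ is surjective. By \eqref{eq.tower}, it suffices to find a realizable $T$-submodule $M\subseteq\Omega$ with $\ev(M)=I$. For any $R$-module $G$ and any $R$-linear $\psi:F^e_*G\to R$, we have
\begin{equation}\label{eq.IG}
\psi(F^e_*(IG))\subseteq I.
\end{equation}
Indeed, $I$ is compatible with $F^e_*r\mapsto\psi(F^e_*(rg))$ for each $g\in G$. It follows that the Cartier submodule $M_0=\sum_{e\ge0}\cC^e(I\Omega)$ satisfies $\ev(M_0)=I$. If $\Height I\ge3$, then $M_0$ is realizable by Theorem \ref{thm.canonical}, and we are done.

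Otherwise, let $P_1,\dots,P_r$ be the height two primes containing $I$. Let $S_i$ realize $I_{P_i}$, and put $M_i=\tau_{S_i/R_{P_i}}(\Omega_{P_i})$. This module contains $I\Omega_{P_i}$, and it is realized over $T_{P_i}$ by $S_i\otimes_RT$. Define
\[
M'=\{u\in\Omega\mid u/1\in M_i\text{ for all }i\},\qquad I'=\{a\in R\mid a/1\in I_{P_i}\text{ for all }i\}.
\]
Then $M'$ is a Cartier submodule containing $M_0$. Each $M_i$ has finite colength, so $M'_{P_i}=M_i$. By the definition of $M_i$, every $R$-linear map $\Omega\to R$ sends $M'$ into $I'$.

Let $m$ be the least common multiple of the indices of the $R_{P_i}$, and choose $e_0>0$ with $m\mid p^{e_0}-1$. Choose $c_1,c_2\in R\setminus\bigcup_iP_i$ such that $c_1I'\subseteq I$ and $c_2\in\omega^{(j)}\omega^{(-j)}$ for all $j\in m\bZ$. The second choice is possible because these ideals lie in no $P_i$ and depend only on $j$ modulo the index of $R$. Put $c=c_1c_2$. We claim that
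\begin{equation}\label{eq.claim}
\psi(F^e_*(cM'))\subseteq I\qquad\text{whenever $e_0\mid e$ and }\psi\in\Hom_R(F^e_*\Omega,R).
\end{equation}
This can be checked after localizing at a prime of $R$. By \eqref{eq.maps} and adjunction, $\psi$ then factors through $F^e_*h$ for some $R$-linear $h:\Omega\to\omega^{(1-q)}$. Write $c_2=\sum_la_lb_l$ with $a_l\in\omega^{(q-1)}$ and $b_l\in\omega^{(1-q)}$. Each $a_lh$ maps $\Omega$ to $R$, so for $u\in M'$ we get
\[
h(cu)=\sum_lc_1\big(a_lh(u)\big)b_l\in I\omega^{(1-q)}.
\]
The claim now follows from \eqref{eq.IG}.

Set $M=M_0+\sum_{e\ge0}\cC^e(c^{p^{e_0}}M')$. For $0\le k<e_0$ we have $\cC^k(c^{p^{e_0}}M')\subseteq cM'$. Hence each term of the sum lies in $\cC^{e'}(cM')$ for some multiple $e'\ge0$ of $e_0$, and \eqref{eq.claim} gives $\ev(M)=I$. Moreover $M$ is a Cartier submodule with $I\Omega\subseteq M\subseteq M'$ and $M_{P_i}=M_i$. The support of $\Omega/M$ has codimension at least two, and its height two primes lie over the $P_i$. So $M$ is realizable by Theorem \ref{thm.canonical}.
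\end{proof}

At $F$-pure primes the hypothesis on the index is automatic. This is presumably known to experts.

\begin{lemma}\label{lem.index}
If the maximal ideal of an $F$-pure $\bQ$-Gorenstein local ring $R$ is uniformly compatible, then the index of $R$ divides $p-1$.
\end{lemma}
\begin{proof}
Let $n$ be the index, and let $s\in\omega^{(1-p)}$ correspond to a Frobenius splitting $\varphi$ under \eqref{eq.maps}. Write $s^n=rg$, where $r\in R$ and $g$ generates $\omega^{(n(1-p))}$. The iterate $\varphi^e$ corresponds to $s^{1+p+\dots+p^{e-1}}$, which lies in $r\omega^{(1-q)}$ for $e\ge n$. Thus $1=\psi(F^e_*r)$ for some $\psi:F^e_*R\to R$, and so $r$ is a unit. Then $1=s\cdot(s^{n-1}/rg)\in\omega^{(1-p)}\omega^{(p-1)}$, so $\omega^{(p-1)}$ is invertible.
\end{proof}

\begin{corollary}\label{cor.QGor}
Let $R$ be $\bQ$-Gorenstein and let $I$ be a uniformly compatible ideal of height at least two. If $R_P$ is $F$-pure for every height two prime $P\supseteq I$, then $I$ is realizable. In particular, part {\rm(A)} of the Main Theorem holds.
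\end{corollary}
\begin{proof}
At such a prime, $I_P$ is radical and hence equals $PR_P$. Theorem \ref{thm.PS} and Lemma \ref{lem.index} then verify the hypotheses of Theorem \ref{thm.QGor}.

For the normal case of (A), we may assume that $R$ is a domain. The zero ideal is realized by the zero ring. A nonzero uniformly compatible ideal has height at least two, because discrete valuation rings are strongly $F$-regular.
\end{proof}

\subsection{Finitely generated anticanonical algebras}

We need a simpler relative of Lemma \ref{lem.spread} on schemes. The trace ideal of a coherent $\cO_X$-algebra $\cS$ is the image of $\ev:\sHom(\cS,\cO_X)\to\cO_X$.

\begin{lemma}\label{lem.scheme}
Let $X$ be a reduced Noetherian scheme with an ample line bundle, and let $\zeta\in X$. If the maximal ideal of $\cO_{X,\zeta}$ is realizable, then the ideal sheaf $\cI$ of $\overline{\{\zeta\}}$ is the trace ideal of a coherent $\cO_X$-algebra.
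\end{lemma}
\begin{proof}
Spread out a realizing algebra to a neighborhood of $\zeta$ on which its trace ideal is $\cI$. Use the structure sheaf near the generic points outside this neighborhood. We obtain a coherent algebra $\mathcal B$ with trace ideal $\cI|_V$ on a dense open set $j:V\to X$ containing $\zeta$. By ampleness we can shrink $V$, keeping $\zeta$ and all generic points, so that it is the complement of an effective Cartier divisor $D$.

Choose a coherent $\cG\subseteq j_*\mathcal B$ extending $\mathcal B$, and put $\cS=\cO_X\cdot1+\cG(-nD)$. For $n\gg0$ we have $\cG\cdot\cG\subseteq\cG(nD)$, so $\cS$ is an algebra. Its trace ideal is contained in $\cI$, as one sees at $\zeta$.

Conversely, fix a finite affine cover of $X$, and on each member $U$ fix finitely many generators of $\cI$. Each generator is the value at $1$ of a linear map $\mathcal B|_{U\cap V}\to\cO_{U\cap V}$. For $n\gg0$, all of these maps send $\cS|_U$ into $\cO_U$.
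\end{proof}

The following theorem contains part (C) of the Main Theorem.

\begin{theorem}\label{thm.anticanonical}
Let $I$ be a uniformly compatible ideal of an $F$-pure ring $R$. Suppose that for each minimal prime $P$ of $I$, the ring $R_P$ is G1 and S2 with finitely generated anticanonical algebra. Then $I$ is realizable.
\end{theorem}
\begin{proof}
Suppose that each minimal prime $P_i$ of $I$ is realized by an algebra $S_i$. The trace ideal of $\bigotimes_iS_i$ lies between $\prod_iP_i$ and $\bigcap_iP_i$ and is radical, so it equals $I$. By Lemma \ref{lem.scheme} for $\Spec R$, we may therefore assume that $(R,\fm)$ is local and $I=\fm$.

Let $A$ be the anticanonical algebra and $X=\Proj A$. Let $U=\Spec R\setminus Z$ be the locus where $\omega$ is invertible. The map $X\to\Spec R$ is an isomorphism over $U$; write $j:U\to X$ for the inclusion. On a standard affine chart, the sections of $\cL_n=\widetilde{A(n)}$ form a direct limit of modules $\omega^{(-i)}$, and $H^0_Z$ and $H^1_Z$ vanish on these. Hence $\cL_n=j_*\omega_U^{-n}$. In particular $\cO_X=j_*\cO_U$ has depth at least two off $U$, and $H^0(X,\cO_X)=R$. It follows that $X$ is G1, S2 and Frobenius split, with canonical sheaf $j_*\omega_U$. For a suitable $r>0$, the sheaf $\cL_r$ is an ample line bundle. Thus $X$ is $\bQ$-Gorenstein and $\cL_{n+r}=\cL_n\otimes\cL_r$. Finally, \eqref{eq.maps} gives $\sHom(F^e_*\cO_X,\cO_X)\cong F^e_*\cL_{q-1}$.

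\emph{Claim.} Let $g$ be a global section of a coherent sheaf $\cG$ on $X$, and let $c\in R$. Suppose that locally on $X$ there are maps $\cG\to\cO_X$ sending $g$ to $c$. Then for $e\gg0$ there is a global map $F^e_*\cG\to\cO_X$ sending $F^e_*g$ to $c$.

To see this, let $\mathcal E_n$ be the image of evaluation at $g$, as a map $\sHom(\cG,\cL_n)\to\cL_n$. It contains $c\cL_n$. Apply Serre vanishing to the kernels, in each residue class of $n$ modulo $r$. We find that $\Hom(\cG,\cL_n)\to H^0(X,\mathcal E_n)$ is surjective for $n\gg0$. Let $s\in H^0(X,\cL_{q-1})$ correspond to a splitting $\varphi$ of $F^e$, with $e\gg0$. Some map $\cG\to\cL_{q-1}$ sends $g$ to $c^qs$. Its adjoint sends $F^e_*g$ to $\varphi(F^e_*c^q)=c$, proving the Claim.

Let $c_1,\dots,c_k$ generate $\fm$. Let $\cJ\subseteq\cO_X$ be generated by the elements $\varphi(F^e_*c_i)$, for $e\ge0$ and local maps $\varphi:F^e_*\cO_X\to\cO_X$. It contains $\fm\cO_X$, and its stalks are uniformly compatible. Since $X$ is Noetherian, it suffices to use $e\le e_0$ for some $e_0$.

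Suppose that $\cJ=\cO_X$. Apply the Claim with $c=1$ to the section $(F^e_*c_i)_{e,i}$ of $\bigoplus_{e\le e_0,\,i}F^e_*\cO_X$, and take global sections. This expresses $1$ as a sum of elements $\psi(F^{e'}_*c_i)$ with $\psi\in\Hom_R(F^{e'}_*R,R)$, contradicting the compatibility of $\fm$.

So $V(\cJ)$ has an irreducible component, whose generic point $\zeta$ lies over $\fm$. The ideal $\cJ_\zeta$ is radical, hence maximal, and it is realizable by Theorem \ref{thm.PS}. Let $\cS$ be given by Lemma \ref{lem.scheme}. Its trace ideal contains $\fm\cO_X$. We show that the finite $R$-algebra $S=H^0(X,\cS)$ realizes $\fm$.

For $c\in\fm$, the Claim provides a map $F^e_*\cS\to\cO_X$ sending $F^e_*1$ to $c$. Composing with Frobenius and taking global sections gives $c\in\tau_{S/R}$. Conversely, a map $\phi:S\to R$ induces $\cS|_U\to\cO_U$, and hence $\cS\to j_*\cO_U=\cO_X$. So $\phi(1)$ vanishes at $\zeta$, which means that $\phi(1)\in\fm$.
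\end{proof}

\section{Further questions and examples}\label{sec.examples}

Without $F$-purity, realizable ideals are plentiful.

\begin{example}
Let $k$ be perfect and let $R=k[[x_1,\dots,x_4]]/(f)$, where $f$ has order $n\ge5$. Put $r=\lceil(n-4)(p-1)/p\rceil$. By Fedder's description of $\Hom_R(F^e_*R,R)$ \cite{Fed}, every such map with $e\ge1$ has image in $\fm^r$. So every ideal containing $\fm^r$ is uniformly compatible, and by (A) it is the trace ideal of a finite extension.
\end{example}

Our counterexamples rest on two observations.

\begin{lemma}\label{lem.obstruction}
Let $x,y$ be parameters of a two-dimensional Gorenstein local ring, and let $J$ be a realizable ideal. If $fJ\subseteq(x,y)$, then $fJ\subseteq(x,y)J$.
\end{lemma}
\begin{proof}
Let $S$ be an S2 algebra realizing $J$. By Lemma \ref{lem.duality}, the class $[f/xy]$ vanishes in $H^2(S)$, so $f=xa+yb$ with $a,b\in S$. Then $f\phi(1)=x\phi(a)+y\phi(b)$ for every functional $\phi$ on $S$.
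\end{proof}

\begin{lemma}\label{lem.coefficients}
Let $B$ be a Gorenstein algebra of finite type over $\bF_p$, with a maximal ideal $\mathfrak n$ of height two. Let $\theta,\xi\in H^2_{\mathfrak n}(B)$ satisfy $\theta^q=\xi$ for infinitely many $q$. If $J\subseteq B[t_1,\dots,t_r]$ is uniformly compatible and $(J\cap B)\theta=0$, then every coefficient of every element of $J$ annihilates $\xi$.
\end{lemma}
\begin{proof}
Let $b$ be the coefficient of $t^\mu$ in $g\in J$, and choose $q>\deg g$ with $\theta^q=\xi$. Tensor any $\varphi:F^e_*B\to B$ with the functional on $F^e_*\bF_p[t]$ dual to the basis monomial $F^e_*t^\mu$. This shows that $\varphi(F^e_*b)\in J\cap B$. By \eqref{eq.projection}, $H^2(\varphi)$ kills $F^e_*(b\xi)$ for every $\varphi$. So $b\xi=0$ by (D2).
\end{proof}

\begin{example}[Failure in height two]\label{ex.surface}
Let $p$ be any prime, put $n=p^2$, and let
\[
B=\bF_p[x,y,z]/\big(z^n-(xy)^{n-1}z+x^{2n-1}y+xy^{2n-1}\big).
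\]
This ring is graded with weights $1,1,2$. The $z$-derivative of the equation is $-(xy)^{n-1}$. Its $x$-derivative along $x=0$ is $y^{2n-1}$, and symmetrically along $y=0$. So the origin is the only singular point, and $B$ is a normal domain.

The class $\eta=[z/xy]\in H^2_{(x,y)}(B)$ satisfies $\eta^{p^2}=\eta$. By \eqref{eq.projection}, the ideal
\[
\fb=\Ann(\eta)\cap\Ann(\eta^p)=\big((x,y):z\big)\cap\big((x^p,y^p):z^p\big)
\]
is uniformly compatible. It contains $x^p$ and $y^p$. It does not contain $z^p$, because $B/(x,y)=\bF_p[z]/(z^n)$ and $p+1<n$.

Suppose that $\fb$ is realizable. Lemma \ref{lem.obstruction}, applied at the origin, gives $x^pz^p=x^pa+y^pb$ with $a,b\in\fb$. Then $z^p\in(a,y^p)\subseteq\fb$, a contradiction. The same argument applies after extending scalars to $\bF_p(s,t)$.
\end{example}

\begin{example}[Failure without the $\bQ$-Gorenstein hypothesis]\label{ex.segre}
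Keep $B$ and $\fb$ as above. Grade $D=B[s,t]$ by giving $s$ and $t$ degree $-1$. The Segre product $R=D_0$ is a normal domain of dimension three. After inverting any one of $xs,xt,ys,yt$, the ring $D$ becomes regular and is a Laurent polynomial ring over the corresponding localization of $R$. So $R$ has an isolated singularity. The ideal $I=\fb D\cap R$ has height three.

This ideal is uniformly compatible. Indeed, every map $F^e_*R\to R$ extends to $R_{xs}\cap R_{ys}=(D_s)_0\cong B[t/s]$. The extension preserves the uniformly compatible ideal $\fb B[t/s]$, which contracts to $I$.

Suppose that $I=\tau_{S/R}$. The trace ideal $J=\tau_{S/R}(D)$ of $D\to S\otimes_RD$ is graded, with $J_0=I$. If $b\in J\cap B$ has degree $i$, then $bs^i\in I$, so $b\in\fb$. Lemma \ref{lem.coefficients}, applied to $\eta$ and to $\eta^p$, gives $ID\subseteq J\subseteq\fb D$. These three ideals agree in $B\otimes\bF_p(s,t)$, contradicting Example \ref{ex.surface}.

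Away from a subset of codimension two, $\Spec D$ is a $\mathbb G_m$-torsor over the punctured spectrum of $R$. Since $D$ is a graded hypersurface, $\omega_R\cong D_i$ for some $i$, and the anticanonical algebra $\bigoplus_{j\ge0}D_{-ij}$ is finitely generated. So in (C), unlike in (A), $F$-purity in codimension two is not enough.
\end{example}

\begin{example}[Failure of Theorem \ref{thm.QGor} for index $p$]
Let $p\ge5$ and $n=p(2p-3)$. Let $\epsilon\in\bZ/n$ satisfy $2\epsilon=3-2p$; it has order $p$. Grade the non-reduced complete intersection
\[
B=\bF_p[x,y,z,w]/\big(z^p-(xy)^{p-1}z,\ w^p-z^p\big)
\]
by $\bZ/n$, giving $x,y,z,w$ the degrees $1,-2,-1,\epsilon-1$. It is free over $\bF_p[x,y]$ on the monomials $z^aw^b$ with $0\le a,b<p$.

Off the origin, $x$ or $y$ is a unit whose degree generates $\bZ/n$. It follows that $B_0$ is Cohen--Macaulay and G1, that the $B_i$ are divisorial with $B_i^{(j)}\cong B_{ij}$, and that the projection $B\to B_0$ generates $\Hom_{B_0}(B,B_0)$. Put $f=(zw)^{p-1}$. The socle generator $[f/xy]$ of $H^2_{(x,y)}(B)$ has degree $\epsilon$. Hence $\omega_{B_0}\cong B_\epsilon$, and $B_0$ is $\bQ$-Gorenstein of index dividing $p$.

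Let $\fm\subseteq B_0$ be the ideal of the origin. The classes $\theta=[w/xy]$ and $\xi=[z/xy]$ have degrees $\epsilon$ and $0$, and $\theta^q=\xi$ for all $q\ge p$. Put
\[
\fa=\Ann_{B_0}\theta,\qquad R=B_0[t],\qquad I=\fa R+t\fm R.
\]
The only minimal prime of $I$ is $P=\fm R$. It has height two, and $I_P=PR_P$. Let $B'$ be the Gorenstein local ring $B[t]\otimes_RR_P$.

\emph{The ideal $I$ is uniformly compatible.} Reducing degrees modulo $2p-3$ and then modulo $p$ shows that the only nonconstant basis monomial $z^aw^b$ of degree zero is $z^{p-1}w^{p-2}$. Hence $\fm\xi=0$. Let $\varphi:F^e_*B_0\to B_0$ with $e\ge1$. Tensoring with $B_\epsilon$ and taking reflexive hulls gives a map $F^e_*B_0\to B_\epsilon$. On $H^2$, it sends $F^e_*(c\theta^q)$ to $\varphi(F^e_*c)\theta$. So $\varphi(F^e_*\fm)\subseteq\fa$. Consequently every map $F^e_*R\to R$ sends $F^e_*(\fm R)$ into $\fa R\subseteq I$.

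\emph{The ideal $I_P$ is realizable.} The maximal ideal of $B'$ is compatible, since $[f/xy]^p=0$. We check Proposition \ref{prop.two}(3) on its generators $u=x,y,z,w$. Take $\ell(Y)=f$ if $u=x$ and $\ell(Y)=0$ otherwise, and take $\ell(Y^j)=0$ for $j\ge2$. The congruences hold because $zf$, $wf$ and $f^2$ lie in $(y^{p-1})$. So this maximal ideal is realizable. By \eqref{eq.tower}, so is its degree zero part $PR_P$.

\emph{The ideal $I$ is not realizable.} Suppose that $I=\tau_{S/R}$. Then $J=\tau_{S/R}(B[t])$ is a graded realizable ideal of $B[t]$ with $J_0=I$. If an element of $J\cap B$ did not kill $\theta$, some multiple of it would carry $\theta$ to $[f/xy]$. The degree zero component of that multiple would do the same, yet it lies in $I\cap B_0=\fa$. So $(J\cap B)\theta=0$, and Lemma \ref{lem.coefficients} gives $zJ\subseteq(x,y)$. By Lemma \ref{lem.obstruction}, $z^2JB'\subseteq(x,y)^2B'$. But $xz\in\fm\subseteq JB'$, while $xz^3\notin(x,y)^2B'$ because $3<p$.
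\end{example}

We do not settle \cite[Question 1]{PS}, which asks for (C) in an arbitrary $F$-pure local ring. We also make no claim that our algebras are domains. For a nonzero ideal of a normal $F$-pure local domain of index prime to $p$, a domain is found in \cite{PS}.

\begin{question}[Realization by domains]
Is every nonzero realizable ideal of an $F$-finite normal domain the trace ideal of a finite extension of domains?
\end{question}

\end{document}
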